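# A short proof, and a necessary correction, of the Shao–Zhou moderate deviation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cramér-type moderate deviation theorem of Shao and Zhou for self-normalized processes. Its only non-elementary input is the classical Berry–Esseen inequality. The upper bound is proved exactly as published. We show that the published lower bound is false in the far part of its stated range. We prove it in a range that is optimal up to a constant, and in the whole stated range with a correction factor.

## 1. The result

Let $\xi_1,\dots,\xi_n$ be independent, with $E\xi_i=0$ and $\sum E\xi_i^2=1$. Let $D_1$ and $D_2>-1$ be measurable functions of these variables, and put
$$W=\sum\xi_i,\qquad V=\Big(\sum\xi_i^2\Big)^{1/2},\qquad T=\frac{W+D_1}{V\sqrt{1+D_2}}.$$
The value of $T$ on $\{V=0\}$ is arbitrary. Fix $x\ge1$, and write $\bar\Phi=1-\Phi$ for the standard normal tail. With $\rho(u)=\min(u^2,|u|^3)$, define
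$$X_i=x\xi_i,\qquad Y_i=X_i-X_i^2/2,\qquad \delta_i=E\rho(X_i),\qquad L=\sum\delta_i,$$
$$I=Ee^{\sum Y_i},\qquad d\hat P=I^{-1}e^{\sum Y_i}\,dP.$$
For arbitrary measurable functions $D_1^{(i)},D_2^{(i)}$ of $(\xi_j)_{j\ne i}$, let
$$R=\hat E\big(x|D_1|+x^2|D_2|\big)+\sum_i\hat E\Big[\min(|X_i|,1)\,e^{-Y_i}\big(|D_1-D_1^{(i)}|+x|D_2-D_2^{(i)}|\big)\Big].$$
The quantities $L,I,R$ are exactly $L_{n,x},I_{n,x},R_{n,x}$ of Shao and Zhou [1].

**Theorem.** There are absolute constants $c_1,C>0$ such that, if $x\ge1$, $\max_i\delta_i\le1$ and $L\le c_1x^2$, then
$$P(T\ge x)\le\bar\Phi(x)e^{CL}(1+CR)+P(x|D_1|>V/4)+P(x^2|D_2|>1/4),\tag{1}$$
$$P(T\ge x)\ge\bar\Phi(x)e^{-CL}(1-C\kappa R),\qquad \kappa=\max\{1,\;x^{-1}e^{CL^2/x^2}\}.\tag{2}$$

The main theorem of [1], Theorem 2.1 there, asserts (1), and asserts (2) without the factor $\kappa$. We have $\kappa\le e^C$ whenever
$$L\le x\sqrt{1+C^{-1}\log x}.\tag{3}$$
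Thus the published lower bound follows in the range (3), and in particular whenever $L\le x$. It cannot be proved in the full stated range, because it is false there.

**Proposition.** There are examples with $x\to\infty$, $\max_i\delta_i\to0$ and $L\sim34\,x\sqrt{\log x}$, in which $R\to0$ but $P(T\ge x)=0$.

So (3) is optimal up to a constant factor. The application to $U$-statistics in [1], which we do not reprove, needs only bounded $L$ and is unaffected by this correction.

### Previous work

The case $D_1=D_2=0$ is due to Jing, Shao and Wang [2]. Chen and Shao [3] developed randomized concentration inequalities for nonlinear statistics. Shao and Zhou [1] sharpened one of these and combined it with Cramér's change of measure.

Later work treats refined expansions for self-normalized sums [4], absolute error bounds for Studentized statistics [5], and maxima of partial sums [6]. I know of no simpler argument for the general theorem than that of [1], and of no earlier counterexample to its lower bound.

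### What is new

We keep the linearization and change of measure used in [1, 2], and replace the long parts of the argument.

| Task | In [1] | Here |
|---|---|---|
| Randomized concentration | Theorem 4.1: solutions of Stein's equation with random parameters, mixed moment estimates, and a bound imported from [3] | Lemma 1: one test function made of two clipped linear functions |
| Excluding atypical $V$ | Proposition 5.2: three regions, one split into three more, with truncation and a binomial estimate | Lemma 3: two applications of Markov's inequality |
| Leave-one-out differences of $(V^2-1)^2$ | Lemmas 5.3 and 5.5 | The function $\min(1,z^2)$ is Lipschitz |

The leave-one-out identity and the first term of our test function come from [3]. The second term is the new ingredient. Lemma 3 applies the method of mixtures; see de la Peña, Klass and Lai [7], and [8] for a recent use in the self-normalized central limit theorem. Lemma 2 is a standard Taylor expansion, as in [2].

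Below, $C$ and the constants in $O(\cdot)$ are absolute and may change from line to line. We may assume $R<\infty$. We use the standard bounds $C^{-1}e^{-x^2/2}/x\le\bar\Phi(x)\le e^{-x^2/2}/2$ for $x\ge1$.

## 2. Three lemmas

The first lemma is general: its variables and probability measure need not be those of Section 1. It imposes no centering or moment condition on the summands.

**Lemma 1 (concentration).** Let $\xi_1,\dots,\xi_n$ be independent, let $Y_i$ and $a_i$ be functions of $\xi_i$, and let $U$ be $\sum Y_i$ plus a constant. Let $\varepsilon>0$ and suppose that

- $Ea_i=0$ and $a_i$ lies between $0$ and $Y_i$;
- $a_i=0$ when $|Y_i|>\varepsilon$;
- $s:=(\sum Ea_iY_i)^{1/2}>0$.

Let $\Delta\ge0$ be a function of all the $\xi_j$, and let $\Delta_i\ge0$ be a function of $(\xi_j)_{j\ne i}$. Then
$$P(|U|\le\Delta)\le\frac{3E\Delta+4\varepsilon}{s}+\frac2{s^2}\sum_iE|a_i(\Delta-\Delta_i)|.$$

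*Proof.* Write $[u]_g=\max(-g,\min(u,g))$ for $g\ge0$, and define
$$f(u,a,g)=[u]_g-g\,[a/s]_1.$$
This function is 2-Lipschitz in $g$, and
$$a f(u,a,g)\le g|a|(1-|a|/s)_+\le gs/4.\tag{4}$$
Put $A=\sum a_i$, $K=\sum a_iY_i$, $G=\min(\Delta+\varepsilon,s)$ and $G_i=\min(\Delta_i+\varepsilon,s)$. Let $\Omega_0=\{|U|+\varepsilon\le G\}$.

Clipping is nondecreasing and 1-Lipschitz. On $\Omega_0\cap\{a_i\neq0\}$, both $U$ and $U-Y_i$ lie in $[-G,G]$. Hence
$$a_i\{f(U,A,G)-f(U-Y_i,A-a_i,G)\}\ge a_iY_i1_{\Omega_0}-Ga_i^2/s\ge a_iY_i(1_{\Omega_0}-G/s).$$
By independence, $E[a_if(U-Y_i,A-a_i,G_i)]=0$. Sum over $i$, take expectations, and use (4) and the Lipschitz bound in $g$:
$$E[K(1_{\Omega_0}-G/s)]\le\frac s4EG+2\sum_iE|a_i(\Delta-\Delta_i)|.$$

Since $0\le a_iY_i\le\varepsilon^2$ and $EK=s^2$, we have $\operatorname{Var}K\le\varepsilon^2s^2$. Also $|1_{\Omega_0}-G/s|\le1$. The left side is therefore at least $s^2P(\Omega_0)-sEG-\varepsilon s$. To finish, note that
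$$P(|U|\le\Delta)\le P(\Omega_0)+P(G=s)\le P(\Omega_0)+EG/s$$
and $EG\le E\Delta+\varepsilon$. ∎

We now return to the notation and hypotheses of the Theorem.

**Lemma 2 (tilted moments).** Let $0<t\le2x$, $0\le\lambda\le2$ and $1\le\theta\le2$. Put
$$g(u)=\lambda u-\theta u^2/2,\qquad S=\sum g(t\xi_i),\qquad \ell=(t/x)^2L.$$
Let $P^*$ have density $e^S/Ee^S$ with respect to $P$, so that the $\xi_i$ remain independent under $P^*$. Then:

(a) $\log Ee^S=(\lambda^2-\theta)t^2/2+O(\ell)$.

(b) $E^*S=(\lambda^2-\theta/2)t^2+O(\ell)$, $\ \operatorname{Var}^*S=\lambda^2t^2+O(\ell)$, and $\sum E^*|g(t\xi_i)|^3=O(\ell)$.

(c) $t^4E^*(V^2-1)^2=O(\ell+\ell^2)$.

*Proof.* Fix $i$, and put $Z=t\xi_i$, $v=EZ^2$ and $d=E\rho(Z)\le2(t/x)^2\delta_i\le8$. Since $d\le v\le d+d^{2/3}$, we have $v=O(1)$ and $v^2=O(d)$.

Taylor's formula for $|u|\le1$, and boundedness of $u^6e^{g(u)}$ for $|u|>1$, give
$$e^{g(u)}=1+\lambda u+\tfrac12(\lambda^2-\theta)u^2+O(\rho(u)),\qquad ue^{g(u)}=u+\lambda u^2+O(\rho(u)),$$
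$$u^2e^{g(u)}=u^2+O(\rho(u)),\qquad |u|^ke^{g(u)}=O(\rho(u))\quad(3\le k\le6).$$
Thus $m:=Ee^{g(Z)}=1+(\lambda^2-\theta)v/2+O(d)$, and $m\ge e^{-v}$ by Jensen's inequality. It follows that $\log m=(\lambda^2-\theta)v/2+O(d)$ and $1/m=1+O(v)$. Consequently
$$E^*Z=\lambda v+O(d),\qquad E^*Z^2=v+O(d),\qquad E^*|Z|^k=O(d)\quad(3\le k\le6).$$
Summing over $i$, and using $v^2=O(d)$ for the variance, gives (a) and (b). It also shows that $t^2V^2$ has $P^*$-mean $t^2+O(\ell)$ and $P^*$-variance $O(\ell)$, which gives (c). ∎

**Lemma 3 (atypical $V$).** The event
$$\mathcal B=\{V<\tfrac12\}\cup\{W\ge(x-\tfrac1{2x})V,\ \ x|V^2-1|>1\}$$
satisfies $P(\mathcal B)\le C\bar\Phi(x)Le^{CL}$.

*Proof.* By Lemma 2(a) and (c),
$$t^2E\big[(V^2-1)^2e^{\lambda tW-\theta t^2V^2/2}\big]\le Cx^{-2}Le^{CL}e^{(\lambda^2-\theta)t^2/2}.\tag{5}$$
Taking $(t,\lambda,\theta)=(x,0,2)$, Markov's inequality gives $P(V<\frac12)\le Cx^{-4}Le^{CL}e^{-3x^2/4}$, which is small enough.

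For the rest of $\mathcal B$, consider
$$J=\int_0^{2x}t^2(V^2-1)^2e^{tW-t^2V^2/2}\,dt.$$
By (5) with $\lambda=\theta=1$, we have $EJ\le CLe^{CL}/x$.

On $\mathcal B\cap\{V\ge\frac12\}$, keep only those $t$ for which $r=tV\in[x-\frac12,x]$. They lie in $(0,2x]$ and satisfy
$$tW-\frac{t^2V^2}2\ge\frac{x^2}2-\frac{(x-r)^2}2-\frac r{2x}\ge\frac{x^2}2-1.$$
On this event $z:=x|V^2-1|>1$, so $V^2\le2z$ and $V^3\le3z^2$. Therefore
$$J\ge\frac{(V^2-1)^2}{V^3}\,e^{x^2/2-1}\int_{x-1/2}^xr^2\,dr\ge\frac{z^2}{8V^3}\,e^{x^2/2-1}\ge\frac{e^{x^2/2-1}}{24}.$$
Markov's inequality completes the proof. ∎

## 3. Proof of the Theorem

Put
$$U=\sum Y_i-\frac{x^2}2=xW-\frac{x^2}2(V^2+1)=x(W-xV)-\frac{x^2}2(V-1)^2.\tag{6}$$
Then
$$dP=Ie^{-x^2/2}e^{-U}\,d\hat P.\tag{7}$$
Lemma 2 with $(t,\lambda,\theta)=(x,1,1)$ gives
$$I=e^{O(L)},\qquad \mu:=\hat EU=O(L),\qquad \sigma^2:=\hat E(U-\mu)^2=x^2+O(L).$$
Take $c_1\le1/4$ small enough that $x/2\le\sigma\le2x$. We shall compare $\{T\ge x\}$ with $\{U\ge0\}$.

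### Step 1. The main term

The Berry–Esseen inequality for independent summands [9, §XVI.5] gives
$$\sup_u\Big|\hat P(U\le u)-\Phi\Big(\frac{u-\mu}\sigma\Big)\Big|\le\frac C{\sigma^3}\sum\hat E|Y_i-\hat EY_i|^3=O(L/x^3).$$
By the mean value theorem, the densities of $N(\mu,\sigma^2)$ and $N(0,x^2)$ differ uniformly by $O((|\mu|+|\sigma-x|)/x^2)=O(L/x^2)$. So, for $u\ge0$,
$$\hat P(0\le U\le u)=\Phi(u/x)-\tfrac12+O\big((1+u)L/x^2\big).$$
Integrating against $e^{-u}du$ on $(0,\infty)$ gives $\hat E[e^{-U};U\ge0]=e^{x^2/2}\bar\Phi(x)+O(L/x^2)$. By (7),
$$P(U\ge0)=I\bar\Phi(x)\{1+O(L/x)\}.\tag{8}$$

### Step 2. A random window around zero

Define
$$\Gamma=x|D_1|+x^2|D_2|,\qquad \Delta=2\Gamma+\min\{1,x^2(V^2-1)^2\},\qquad \mathcal N=\{|U|\le\Delta,\ U\ge-3\}.$$
We claim that
$$P(\mathcal N)\le CI\bar\Phi(x)\Big(R+\frac{L+L^2}{x^2}\Big).\tag{9}$$
To prove this we apply Lemma 1 under $\hat P$.

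*The multipliers.* Let $\tau=4L/x^2\in(0,1]$ and $\bar X_i=X_i1_{\{|X_i|\le\tau\}}$. Then $E[X_i^2;|X_i|>\tau]\le\delta_i/\tau$, and hence $|E\bar X_i|\le\delta_i/\tau^2$.

Center $\bar X_i$ by multiplying its positive or negative part, whichever has the larger mean, by a constant in $[0,1]$. The resulting variable $b_i$ lies between $0$ and $\bar X_i$, and satisfies $Eb_i=0$ and $E|\bar X_i-b_i|=|E\bar X_i|$. Thus
$$\sum Eb_iX_i\ge\sum\big(E\bar X_i^2-\tau|E\bar X_i|\big)\ge x^2-2L/\tau=x^2/2.$$

Set $a_i=b_ie^{-Y_i}/10$, so that $\hat Ea_i=0$. Where $b_i\ne0$ we have $\frac12\le Y_i/X_i\le\frac32$ and $e^{-Y_i}<5$. So Lemma 1 applies with $\varepsilon=2\tau$. Since $e^{Y_i}<2$,
$$s^2=\sum\frac{Eb_iY_i}{10\,Ee^{Y_i}}\ge\frac{x^2}{80}.$$

*The error terms.* Lemma 2(c) gives $\hat E\Delta\le2R+C(L+L^2)/x^2$. Obtain $\Delta_i$ from $\Delta$ by replacing $D_1,D_2,V^2$ with $D_1^{(i)},D_2^{(i)},V^2-\xi_i^2$. Since $\min(1,z^2)$ is 2-Lipschitz,
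$$|\Delta-\Delta_i|\le2x\big(|D_1-D_1^{(i)}|+x|D_2-D_2^{(i)}|\big)+2X_i^2/x.$$
Moreover $|a_i|\le\min(|X_i|,1)e^{-Y_i}$, so $\hat E|a_i|X_i^2\le\delta_i/Ee^{Y_i}\le C\delta_i$. By the definition of $R$,
$$\sum\hat E|a_i(\Delta-\Delta_i)|\le2xR+CL/x.$$
Lemma 1 now yields $\hat P(|U|\le\Delta)\le Cx^{-1}\{R+(L+L^2)/x^2\}$. Together with (7), this proves (9).

### Step 3. The upper bound

Suppose that $T\ge x$, $x|D_1|\le V/4$ and $x^2|D_2|\le1/4$, and that $\mathcal B$ does not occur. Since $V>0$ and $\sqrt{1+D_2}\ge1-|D_2|$,
$$W-xV\ge-|D_1|-xV|D_2|\ge-V/(2x).\tag{10}$$
As $\mathcal B$ does not occur, this forces $x|V^2-1|\le1$. Hence $V\le2$ and $\Delta\le3$. Combining (6), the first inequality in (10), and $|V-1|\le|V^2-1|$, we get $U\ge-\Delta$. So either $U\ge0$ or $\mathcal N$ occurs.

By (8), (9), Lemma 3 and $L\le x^2$,
$$P(U\ge0)+P(\mathcal N)+P(\mathcal B)\le\bar\Phi(x)e^{CL}(1+CL+CR).$$
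Since $1+CL+CR\le e^{CL}(1+CR)$, this proves (1).

### Step 4. The lower bound

If $U\ge\Gamma$, then $W>0$ and so $V>0$. By (6) and the inequality $V\sqrt{1+D_2}\le(V^2+1+D_2)/2$, we then have $T\ge x$. Therefore
$$P(T\ge x)\ge P(U\ge\Gamma)\ge P(U\ge0)-P(\mathcal N).$$
For $L\le x$, (8) and (9) give an absolute constant $C_0\ge1$ such that
$$P(T\ge x)\ge I\bar\Phi(x)(1-C_0L/x-C_0R).$$

*Case $L\le x/(2C_0)$.* The last bracket is at least $(1-C_0L/x)(1-2C_0R)$, and $1-C_0L/x\ge e^{-2C_0L}$. This proves (2), which is trivial when its right side is negative.

*Case $L>x/(2C_0)$.* We tilt slightly further. Let $M\ge1$ be an absolute constant to be chosen, require $c_1\le1/M$, and put $h=ML/x^2\le1$. Take $P^*$ from Lemma 2 with $t=x$ and $\lambda=\theta=1+h$. Then $S=(1+h)(U+x^2/2)$, so
$$E^*U=ML+O(L),\qquad \operatorname{Var}^*U=O(x^2)=O(L^2),$$
with constants independent of $M$. By Chebyshev's inequality we can fix $M$ so that the event $\mathcal A=\{ML/2\le U\le2ML\}$ has $P^*(\mathcal A)\ge1/2$.

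On $\mathcal A$, Jensen's inequality gives
$$\frac{dP^*}{d\hat P}=\frac{e^{hU}}{\hat Ee^{hU}}\le e^{h(U-\mu)}\le e^{CL^2/x^2}.$$
Thus $\hat P(\mathcal A)\ge\frac12e^{-CL^2/x^2}$. Also $\hat P(\Gamma>ML/2)\le2R/(ML)\le CR/x$. By (7),
$$P(T\ge x)\ge P\big(\mathcal A\cap\{\Gamma\le ML/2\}\big)\ge Ie^{-x^2/2-2ML}\Big(\frac12e^{-CL^2/x^2}-\frac{CR}x\Big).$$
Since $L^2/x^2\le L$ and $\frac12e^{-x^2/2}\ge\bar\Phi(x)$, this proves (2). ∎

**Remark.** The proof is unchanged if each $\xi_i$ is a function of an independent observation $\zeta_i$ and the remainders are functions of the $\zeta_i$. It also allows $D_1,D_2$ to be replaced, in $R$ and $\Gamma$, by any majorants of $|D_1|,|D_2|$. This is the form used for $U$-statistics in [1].

## 4. Proof of the Proposition

Let $\eta_1,\dots,\eta_n$ be i.i.d. with $P(\eta_i=2)=1/5$ and $P(\eta_i=-1/2)=4/5$. Then
$$E\eta_i=0,\qquad \eta_i^2=1+\tfrac32\eta_i,\qquad E|\eta_i|^3=1.7.$$
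Take $\xi_i=\eta_i/\sqrt n$ and
$$D_1=-W1_{\{W\ge xV\}},\qquad D_2=D_1^{(i)}=D_2^{(i)}=0.$$
Here $V>0$. If $W\ge xV$ then $T=0$, and otherwise $T=W/V<x$. Hence $P(T\ge x)=0$.

Suppose that $\alpha=x/\sqrt n$ is smaller than a suitable absolute constant. Then $\delta_i=1.7\alpha^3$ and $L=1.7x^3/\sqrt n$. Write $\bar\eta$ for the sample mean, so that $V^2=1+\frac32\bar\eta$. The event $\{W\ge xV\}$ says that $\bar\eta\ge\alpha(1+\frac32\bar\eta)^{1/2}$. This implies $\bar\eta\ge\alpha$, and then
$$\bar\eta\ge\alpha(1+\tfrac32\alpha)^{1/2}\ge\alpha+\alpha^2/2.$$

On the other hand, $e^{u-u^2/2}=1+u+O(|u|^3)$, so
$$\hat E\eta_i=\alpha+O(\alpha^3)\le\alpha+\alpha^2/4.$$
Hoeffding's inequality [10] states that the average of $n$ independent variables, each in an interval of length $b$, exceeds its mean by at least $a>0$ with probability at most $e^{-2na^2/b^2}$. With $a=\alpha^2/4$ and $b=5/2$, it gives
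$$\hat P(W\ge xV)\le e^{-x^4/(50n)}.$$
Since $|W|\le2\sqrt n$ and $e^{-Y_i}\le5$,
$$R\le(x+5n)\hat E|D_1|\le12\,n^{3/2}e^{-x^4/(50n)}.\tag{11}$$

Now let $x\to\infty$ with $n=\lfloor x^4/(400\log x)\rfloor$. Then $\alpha\to0$, $L\sim34x\sqrt{\log x}$, and $R\le12x^6x^{-8}\to0$. ∎

The exponent in (11) is a constant multiple of $L^2/x^2$, and (11) holds for every sufficiently small $\alpha$. So the exponent $L^2/x^2$ in $\kappa$ is also of the right order.

The gap in [1] is in the proof of Proposition 5.3, where the lower estimate for $H_{1n}$ is asserted by analogy with the upper one. The upper estimate discards a factor $e^{-\varepsilon_n^2/2}$, where $\varepsilon_n=-\mu/\sigma$ can be of order $L/x$. That factor cannot be discarded in a lower bound.
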